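\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newcommand\A{\mathrm{A}}
\newcommand\C{\mathrm{C}}
\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathcal{E}}
\newcommand\Coh{\mathrm{H}}
\newcommand\AGL{\mathrm{AGL}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\PSU{\mathrm{PSU}}
\newcommand\SL{\mathrm{SL}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\res{\operatorname{res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\title[New and least degrees of elusive groups]{New degrees of elusive groups, and the least odd and twice odd degrees}
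\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite transitive permutation group is elusive when each of its elements of prime order fixes a point. Chen, Lee, Mitrovi\'c, O'Brien and Xia constructed elusive groups of degree $p^j(p+1)/2$ for Mersenne primes $p\geq7$ and $j\equiv2\pmod3$, together with examples of odd degree at least $225$ and twice odd degree at least $450$. We determine, for every Mersenne prime $p$, all $j$ for which $p^j(p+1)/2$ is the degree of an elusive group. We construct elusive non-split extensions of $\PSL_2(q)$ for every prime power $q$ coprime to $6$, and their degrees include all those just mentioned. Finally, we solve a problem of those authors by proving that the least odd degree of an elusive group is $225$ and the least twice odd degree is $54$.
\end{abstract}

\maketitle

\section{Introduction}

All groups acting as permutations below are finite. A transitive group of degree at least two contains a derangement, by a theorem of Jordan~\cite{Jordan}, and even one of prime power order, by a theorem of Fein, Kantor and Schacher~\cite{FKS}. Such a group is called \emph{elusive} if none of its derangements has prime order. Much of the interest in these groups came from the Polycirculant Conjecture, which predicted that an elusive group is never $2$-closed. Freedman and Lee~\cite{FL} have recently disproved it with a group of degree $16464$.

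Write $\E$ for the set of integers that occur as the degree of an elusive group. The constructions in~\cite{CGJKKMN,Giudici2007} place in $\E$ the numbers
\begin{equation}\label{EqOld}
2^a p^j\qquad(p\text{ a Mersenne prime},\ 2^a>p,\ j\geq1)
\end{equation}
and certain of their multiples, as well as the numbers $12\cdot7^j$. All of these are divisible by $4$. The census of Holt and Royle~\cite[Proposition~6.1]{HR} shows that the members of $\E$ below $48$ are $12$, $24$ and $36$. Using non-split extensions, Chen, Lee, Mitrovi\'c, O'Brien and Xia~\cite[Theorems~1.3 and~1.4]{CLMOX} added
\begin{equation}\label{EqCLMOX}
p^{3k-4}(p+1)/2\quad(k\geq2),\qquad 3^{k+1}\cdot5^2\ \text{ and }\ 2\cdot3^{k+1}\cdot5^2\quad(k\geq1),
\end{equation}
where $p\geq7$ is a Mersenne prime. They also raised the following problem, for which~\eqref{EqCLMOX} gives the upper bounds $225$ and $450$.

\begin{problem}[{\cite[Problem~5.4]{CLMOX}}]\label{ProbLeast}
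Find the least odd member of $\E$ and the least twice odd member of $\E$.
\end{problem}

Our first result shows that the first family in~\eqref{EqCLMOX} needs neither the congruence condition on the exponent nor the primality of $p$, once the exponent is at least $3$. We write $N{:}G$ for a split extension and $N{}^{\boldsymbol{\cdot}}G$ for a non-split one.

\begin{theorem}\label{ThmSoluble}
Let $m=2^d-1$ with $d\geq2$, and let $j\geq3$. Then there is a soluble elusive group of degree $m^j(m+1)/2$. It has the form $\C_{m^{j-1}}^{m}{:}(\C_2^d{:}\C_{m^2})$, with point stabilizer $\C_{m^{j-1}}^{m-1}{:}\C_{2m}$.
\end{theorem}

For Mersenne primes this leads to the exact range of exponents.

\begin{corollary}\label{CorRange}
Let $p$ be a Mersenne prime and let $j\geq0$. Then $p^j(p+1)/2\in\E$ if and only if either $j\geq3$, or $j=2$ and $p\geq7$.
\end{corollary}

Since $\E$ contains no prime powers, the case $p=3$ and~\eqref{EqOld} decide every degree $2^a3^b$. It lies in $\E$ precisely when $a\geq2$ and $b\geq1$, or $a=1$ and $b\geq3$.

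Our second result removes the Mersenne hypothesis from the non-split construction itself.

\begin{theorem}\label{ThmPSL}
Let $q$ be a power of a prime $p\geq5$, let $s$ be the largest odd divisor of $q+1$, and let $t$ be a multiple of $s$ with the same prime divisors as $s$. For every $j\geq2$ with $j\notin\{3,4,7\}$, there is an elusive group of degree $tq^j(q+1)/2$ and of the form
\[
(\C_t^q\times P){}^{\boldsymbol{\cdot}}\PSL_2(q),
\]
where $P$ is a $p$-group. If $q\equiv1\pmod4$, then this degree is odd, and the same group has a faithful elusive action of twice this degree.
\end{theorem}

\begin{remark}
The first family in~\eqref{EqCLMOX} is the case where $q$ is a Mersenne prime, $t=1$ and $j=3k-4$. The other two are the case $q=5$, $t=3^k$, $j=2$. Taking $t=s$ and $j=2$ shows that $\binom{q+1}{2}^2\in\E$ for every prime power $q\equiv1\pmod4$ not divisible by $3$.
\end{remark}

Our third result solves Problem~\ref{ProbLeast}.

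\begin{theorem}\label{ThmLeast}
The least odd member of $\E$ is $225$. The least member of $\E$ congruent to $2$ modulo $4$ is $54$.
\end{theorem}

Section~\ref{SecIdea} explains the ideas on the example of degree $54$. Theorems~\ref{ThmSoluble} and~\ref{ThmPSL} are proved in Sections~\ref{SecSoluble} and~\ref{SecPSL}. Theorem~\ref{ThmLeast} and Corollary~\ref{CorRange} are proved in Section~\ref{SecLeast}, where we use the census~\cite{HR} and two published consequences of the Classification of Finite Simple Groups. Section~\ref{SecRmk} records what we leave open.

\section{The underlying ideas}\label{SecIdea}

For a prime $r$, a transitive group is \emph{$r$-elusive} if it has no derangement of order $r$. This means that each element of order $r$ is conjugate into a given point stabilizer. We follow the strategy of~\cite{CLMOX}: start from a group that is not elusive, and pass to an extension in which the offending elements of prime order lift only to elements of larger order. Primes not dividing the order of the kernel cause no trouble.

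\begin{lemma}[{\cite[Lemma~2.1]{CLMOX}}]\label{LemCoprime}
Let $N\trianglelefteq X$ and $Y\leq X$, and let $r$ be a prime not dividing $|N|$. If each element of order $r$ in $X/N$ is conjugate into $YN/N$, then each element of order $r$ in $X$ is conjugate into $Y$.
\end{lemma}

\begin{proof}
Such an element is conjugate into $YN$, and $Y$ contains a Sylow $r$-subgroup of $YN$.
\end{proof}

The elements of prime order in the kernel must also be conjugate into the stabilizer. This covering condition goes back to~\cite[Theorem~3.1]{CGJKKMN}. We usually obtain it from the pigeonhole principle.

\begin{lemma}\label{LemPigeon}
Let $G$ be $2$-transitive on $\Sigma$, let $\sigma,\tau\in\Sigma$ be distinct, and let $r<|\Sigma|$ be a prime divisor of an integer $t\geq1$. If $f\colon\Sigma\to\Z/t\Z$ is such that $rf$ is constant, then some image of $f$ under $G$ takes equal values at $\sigma$ and $\tau$.
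\end{lemma}

\begin{proof}
The function $f$ takes at most $r$ values, so it agrees at two distinct points. Some element of $G$ maps these to $\sigma$ and $\tau$.
\end{proof}

We use two ways of raising the orders of elements. In Section~\ref{SecPSL} we take an extension coming from a class in $\Coh^4(G,\Z)$. In Section~\ref{SecSoluble} we twist a cyclic shift so that a power of it is a nontrivial scalar, somewhat as in the degree-multiplying constructions of~\cite{CGJKKMN,Giudici2007}. The scalar is chosen to have order dividing the characteristic, so that it fixes points.

\begin{example}\label{Exmp54}
Let $V=(\Z/9\Z)^3$, and define automorphisms of $V$ by
\[
e\colon(x_0,x_1,x_2)\mapsto(x_0,-x_1,-x_2),\qquad y\colon(x_0,x_1,x_2)\mapsto(4x_2,x_0,x_1).
\]
Then $z=y^3$ is multiplication by $4$, and $\langle e,y\rangle=\C_2^2{:}\C_9$. Put $V_0=\{(x_0,x_1,x_2)\mid x_1+x_2=0\}$. The subgroup $Y=V_0{:}\langle e,z\rangle$ has index $54$ in $X=V{:}\langle e,y\rangle$.

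Every involution of $X$ is conjugate to $e$. An element of order $3$ has the form $vz^i$ with $v\in3V$. If $z^i\neq1$, then it is conjugate to $z^i$, because $3V=(z^i-1)V$. If $z^i=1$, then two coordinates of $v$ agree up to sign, so $v$ is conjugate into $V_0$. Thus every element of prime order is conjugate into $Y$. This is the case $m=j=3$ of the next construction.
\qed
\end{example}

\section{Elusive groups of degree $m^j(m+1)/2$}\label{SecSoluble}

\begin{construction}\label{ConsSoluble}
Let $m=2^d-1$ with $d\geq2$, and let $j\geq3$. Put $R=\Z/m^{j-1}\Z$ and $u=1+m^{j-2}\in R$. Since $m^{2(j-2)}=0$ in $R$, we have $u^i=1+im^{j-2}$, and so $u$ has order $m$.

Let $\omega$ be a primitive element of $\F=\F_{2^d}$, and let $V$ be the $R$-module of functions $\F\to R$ whose values sum to zero. As $2$ is a unit of $R$, the nontrivial additive characters
\[
\chi_i(x)=(-1)^{\operatorname{Tr}(\omega^ix)}\qquad(0\leq i<m)
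\]
form a basis of $V$. For $a\in\F$, let $e_a$ be the automorphism $f(x)\mapsto f(x+a)$ of $V$, which is diagonal in this basis. Let $E=\{e_a\mid a\in\F\}\cong\C_2^d$. Define an $R$-linear map $y$ by
\[
\chi_0\mapsto\chi_1\mapsto\cdots\mapsto\chi_{m-1}\mapsto u\chi_0 .
\]
Then $z=y^m$ is multiplication by $u$, and $y$ has order $m^2$. Moreover, $y$ is the product of the map $f(x)\mapsto f(\omega x)$ and a diagonal map. Hence $y$ normalizes $E$ and permutes its involutions transitively. Put
\[
L=E{:}\langle y\rangle,\quad X=V{:}L,\quad V_0=\{f\in V\mid f(0)=f(1)\},\quad Y=V_0{:}\langle e_1,z\rangle.
\]
\end{construction}

Every element of prime order in $V$ lies in $m^{j-2}V$. The scalar $u$ acts trivially on this submodule, so $y$ acts on it as $f(x)\mapsto f(\omega x)$. Thus $L$ acts on $m^{j-2}V$ through the $2$-transitive group $\AGL_1(2^d)$ on $\F$.

\begin{lemma}\label{LemSolCore}
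The subgroup $Y$ is core-free in $X$ and has index $m^j(m+1)/2$.
\end{lemma}

\begin{proof}
The map $f\mapsto f(0)-f(1)$ sends some $\chi_i$ to the unit $2$. Hence $|V:V_0|=m^{j-1}$ and $V_0\cong\C_{m^{j-1}}^{m-1}$. Also $\langle e_1,z\rangle\cong\C_{2m}$ has index $2^{d-1}m$ in $L$. This gives the index.

Let $K$ be the core of $Y$. If $f\in K\cap V$ has prime order, then all its images under $\AGL_1(2^d)$ lie in $V_0$, so $f$ is constant. Its values sum to zero, which forces $f=0$, a contradiction. Hence $K\cap V=1$, and so $K$ centralizes $V$. Since $L$ is faithful on $V$, we get $K\leq V$ and $K=1$.
\end{proof}

\begin{lemma}\label{LemSolElusive}
Every element of prime order in $X$ is conjugate into $Y$.
\end{lemma}

\begin{proof}
As $E$ is a Sylow $2$-subgroup of $X$, every involution is conjugate to $e_1$.

Let $x=vg$ have odd prime order $r$, where $v\in V$ and $g\in L$. Then $r$ divides $m$, and $g^r=1$. The cyclic group $\langle y\rangle$ contains a Sylow $r$-subgroup of $L$, and its subgroup of order $r$ lies in the central subgroup $\langle z\rangle$. Hence $g\in\langle z\rangle$, and $g$ is multiplication by $w=1+cm^{j-1}/r$ for some integer $c$. Since $r$ is odd,
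\[
1+w+\dots+w^{r-1}=r+\binom r2\frac{cm^{j-1}}{r}=r\quad\text{in }R.
\]
So $x^r=1$ gives $rv=0$, that is, $v\in(m^{j-1}/r)V$.

If $g\neq1$, then $r$ does not divide $c$. In this case $v\in(w-1)V$, so $x$ is conjugate under $V$ to $g\in Y$. If $g=1$, then $v$ is conjugate into $V_0$ by Lemma~\ref{LemPigeon}, because $r\leq m<|\F|$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{ThmSoluble}}]
The group $X$ of Construction~\ref{ConsSoluble} is soluble. By Lemmas~\ref{LemSolCore} and~\ref{LemSolElusive}, its action on the cosets of $Y$ is faithful and elusive, with the stated degree and stabilizer.
\end{proof}

\section{Elusive groups of degree $tq^j(q+1)/2$}\label{SecPSL}

Let $p$, $q$, $s$ and $t$ be as in Theorem~\ref{ThmPSL}. Let $G=\PSL_2(q)$ act on the projective line $\Sigma$, and let $H$ be the stabilizer of $\{0,\infty\}$. Then $H$ is dihedral of order $q-1$ and has index $q(q+1)/2$. We use the following facts from~\cite[II.8]{Huppert}.
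\begin{enumerate}[(i)]
\item All involutions of $G$ are conjugate, and $H$ contains a Sylow $r$-subgroup of $G$ for each odd prime $r$ dividing $q-1$.
\item $G$ has a cyclic Hall subgroup $S$ of order $s$. If $1\neq C\leq S$, then $\mathbf N_G(C)$ is dihedral of order $q+1$.
\end{enumerate}
By (i), only $p$ and the prime divisors of $s$ need to be dealt with. We treat them in two separate extensions and then form a fibre product, as suggested by~\cite[\S4]{CLMOX} and~\cite[\S3]{FL}.

Let $F$ be the $G$-module of all functions $\Sigma\to\Z/t\Z$, and let $B\cong\C_t^q$ be its quotient by the constant functions. The class $\eta$ in the next proof is the familiar periodicity class for cyclic Sylow subgroups; see~\cite{Swan}.

\begin{lemma}\label{LemB}
There is an extension $X_1=B.G$, inducing the given action on $B$, such that for each prime $r$ dividing $t$ all elements of order $r$ in $X_1$ lie in $B$.
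\end{lemma}

\begin{proof}
We may assume that $s>1$. Let $\zeta$ generate $\Coh^2(S,\Z)\cong\operatorname{Hom}(S,\mathbb Q/\Z)$, and let $\eta\in\Coh^4(G,\Z)$ be the corestriction of $\zeta^2$. Then $s\eta=0$, and hence $t\eta=0$.

Let $C\leq S$ have prime order $r$. We compute $\res_C\eta$ by the double coset formula~\cite[III.9.5]{Brown}. A double coset $CgS$ contributes zero unless $C\leq gSg^{-1}$. As $S$ is cyclic, this containment means that $g\in\mathbf N_G(C)$. By (ii), there are $(q+1)/s$ such double cosets. Each such $g$ centralizes or inverts $S$, and so fixes $\zeta^2$. Therefore
\[
\res_C\eta=\frac{q+1}{s}\,(\res_C\zeta)^2 .
\]
Now $\res_C\zeta$ generates $\Coh^2(C,\Z)$, so its square generates $\Coh^4(C,\Z)\cong\C_r$. Since $(q+1)/s$ is a power of $2$, we obtain $\res_C\eta\neq0$.

The exact sequences $0\to\Z/t\Z\to F\to B\to0$ and $0\to\Z\xrightarrow{\,t\,}\Z\to\Z/t\Z\to0$ give connecting maps
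\[
\Coh^2(G,B)\xrightarrow{\ \delta\ }\Coh^3(G,\Z/t\Z)\xrightarrow{\ \beta\ }\Coh^4(G,\Z).
\]
Since $t\eta=0$, the class $\eta$ lies in the image of $\beta$. The stabilizer $G_\infty$ has order $q(q-1)/2$, which is coprime to $t$. So Shapiro's Lemma gives $\Coh^3(G,F)=\Coh^3(G_\infty,\Z/t\Z)=0$, and $\delta$ is surjective. Choose $\xi\in\Coh^2(G,B)$ with $\beta\delta(\xi)=\eta$, and let $X_1$ be the corresponding extension.

Connecting maps commute with restriction, so $\res_C\xi\neq0$. Thus the extension does not split over $C$. Every subgroup of order $r$ in $G$ is conjugate to $C$, so $X_1\setminus B$ has no element of order $r$.
\end{proof}

For the prime $p$ we adapt~\cite[Construction~3.1]{CLMOX}, allowing a more general ring and a larger stabilizer. Let $a$ and $b$ be integers with $a/2\leq b<a$, so that $a\geq2$. Let $R$ be the Galois ring of characteristic $p^a$ with residue field $\F_q$; for $q=p$ this is $\Z/p^a\Z$. Put $X_2=\SL_2(R)/\{\pm I\}$. Reduction modulo $p$ maps $X_2$ onto $G$. We identify its kernel $P$ with the group of matrices in $\SL_2(R)$ congruent to $I$ modulo $p$, so that $|P|=q^{3a-3}$. Since $2b\geq a$, the set
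\[
P_0=\left\{\left.\begin{pmatrix}1&x\\y&1\end{pmatrix}\,\right|\,x,y\in p^bR\right\}
\]
is a subgroup of $P$, of order $q^{2(a-b)}$.

\begin{lemma}\label{LemP}
Every element of order $p$ in $X_2$ is conjugate into $P_0$, and $P_0$ is core-free in $X_2$.
\end{lemma}

\begin{proof}
An element of order $p$ in $X_2$ lifts to an element $g=I+D$ of order $p$ in $\SL_2(R)$. Modulo $p$ the matrix $g$ is unipotent, so $D^2\equiv0\pmod p$. Since $p\geq5$, the binomial theorem gives $g^p\equiv I+pD\pmod{p^2}$. Hence $D\equiv0\pmod p$.

Write $D=p^iZ$ with $1\leq i<a$ and $Z\not\equiv0\pmod p$. Then $g^p\equiv I+p^{i+1}Z\pmod{p^{i+2}}$, which forces $i=a-1$. Thus $g$ is determined by the reduction $\overline Z$ of $Z$ modulo $p$, and $\det g=1$ says that $\overline Z$ has trace zero. So $\overline Z$ is not scalar, while $\overline Z^2$ is scalar. Choose $v\in\F_q^2$ and $c\in\F_q$ such that $v,\,cv\overline Z$ is a basis of determinant $1$. In this basis $\overline Z$ has zero diagonal. As $b\leq a-1$, it follows that $g$ is conjugate into $P_0$.

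Conjugating the displayed element of $P_0$ by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ gives diagonal entries $1\pm y$, and conjugating it by $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ gives diagonal entries $1\pm x$. Hence the core of $P_0$ is trivial.
\end{proof}

\begin{construction}\label{ConsPSL}
Let $X$ consist of the pairs in $X_1\times X_2$ whose components have the same image in $G$. Then $N=B\times P$ is normal in $X$, with $X/N\cong G$.

Let $B_0\leq B$ consist of the classes of functions $f$ with $f(0)=f(\infty)$. It is $H$-invariant and has index $t$. Since $|H|$ is coprime to $t$, some subgroup $H_1\leq X_1$ maps isomorphically onto $H$. Take $w\in R^\times$ of order $q-1$, and let $H_2\leq X_2$ be generated by the images of
\[
\begin{pmatrix}w&0\\0&w^{-1}\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Then $H_2$ normalizes $P_0$ and maps isomorphically onto $H$. Identify $X\cap(H_1\times H_2)$ with $H$, and put $Y=(B_0\times P_0){:}H$.
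\end{construction}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{ThmPSL}}]
In Construction~\ref{ConsPSL},
\[
|X:Y|=t\cdot q^{a+2b-3}\cdot\frac{q(q+1)}2=t\,q^{a+2b-2}\,\frac{q+1}2 .
\]
The choices $a=2b$, $2b-1$, $2b-2$, $2b-3$ are allowed for $b\geq1,2,3,4$ respectively. They give $a+2b-2=4b-2$, $4b-3$, $4b-4$, $4b-5$. So every $j\geq2$ other than $3$, $4$ and $7$ occurs.

Since $G$ is simple, the core of $Y$ lies in $B_0\times P_0$. By $2$-transitivity, the conjugates of $B_0$ intersect trivially. With Lemma~\ref{LemP}, this shows that $Y$ is core-free.

Let $x\in X$ have prime order $r$. If $r=p$, then $x\in N$ by Lemma~\ref{LemP}. So $x\in P$, and $x$ is conjugate into $P_0$ by the same lemma. If $r$ divides $t$, then likewise $x\in B$ by Lemma~\ref{LemB}. Thus $x$ is the class of a function $f$ with $rf$ constant. As $r\leq s<|\Sigma|$, Lemma~\ref{LemPigeon} shows that $x$ is conjugate into $B_0$. In the remaining case $r$ divides $q-1$ but not $|N|$, and $x$ is conjugate into $Y$ by (i) and Lemma~\ref{LemCoprime}. Hence $X$ is elusive. The extension is non-split because $X\setminus N$ has no element of order $p$.

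Finally, let $q\equiv1\pmod4$. A cyclic subgroup $H_0$ of index $2$ in $H$ has even order, so (i) remains true with $H_0$ in place of $H$. The same argument therefore applies to the stabilizer $(B_0\times P_0){:}H_0$.
\end{proof}

\section{The least degrees not divisible by $4$}\label{SecLeast}

We quote two results on simple groups. The first, due to Burness and Giudici, extends~\cite[Theorem~1.3]{Giudici2003}.

\begin{theorem}[{\cite[Theorem~2.2]{BG}}]\label{ThmBG}
Let $T$ be a nonabelian simple group with a proper subgroup $H$ that meets every $\Aut(T)$-class of elements of odd prime order in $T$. Then either $T=\PSL_2(p)$ and $H\leq\C_p{:}\C_{(p-1)/2}$ for a Mersenne prime $p$, or $(T,H)$ is one of
\begin{gather*}
(\A_6,\A_5),\quad(\mathrm M_{11},\PSL_2(11)),\quad(\Omega_8^+(2),\Sp_6(2)),\quad(\Omega_8^+(2),\A_9),\\
(\mathrm P\Omega_8^+(3),\Omega_7(3)),\quad({}^2F_4(2)',\PSL_2(25)).
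\end{gather*}
In particular, $|T:H|$ is equal to $6$ or divisible by $4$.
\end{theorem}

The second is the list of nonabelian simple groups with a maximal subgroup of certain small indices; see~\cite[Appendix~B]{DM} or~\cite{RD}.
\begin{equation}\label{EqList}
\begin{array}{r|l@{\qquad}r|l}
5&\A_5&15&\A_6,\ \A_7,\ \A_8,\ \A_{15}\\
7&\PSL_3(2),\ \A_7&21&\A_7,\ \PSL_3(4),\ \A_{21}\\
9&\PSL_2(8),\ \A_9&45&\A_{10},\ \PSU_4(2),\ \A_{45}\\
10&\A_5,\ \A_6,\ \A_{10}&63&\PSU_3(3),\ \Sp_6(2),\ \PSL_6(2),\ \A_{63}
\end{array}
\end{equation}

We begin with some standard observations. The second case of part~(a) below is due to Maru\v si\v c~\cite{Marusic}.

\begin{lemma}\label{LemBasic}
Let $X$ be transitive of degree $n>1$, and let $r$ be a prime.
\begin{enumerate}[{\rm(a)}]
\item If $n$ is a power of $r$, or $n=mr$ with $m<r$, then $X$ is not $r$-elusive.
\item Let $N\neq1$ be an elementary abelian normal subgroup of $X$ with $m$ orbits of length $p^e$. If $X$ is elusive, then $m>p^e$. If $X$ is $r$-elusive and $r\nmid|\AGL_e(p)|$, then the group induced by $X$ on the set of $N$-orbits is $r$-elusive.
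\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Q$ be a Sylow $r$-subgroup. In the first case $Q$ is transitive, and a central element of $Q$ of order $r$ is a derangement. In the second case $Q$ has $m$ orbits of length $r$. So $Q$ is elementary abelian, and it is not the union of its $m$ point stabilizers.

(b) If $X$ is elusive, then $N$ is the union of at most $m$ subgroups of index $p^e$, so $m>p^e$. The kernel of the action on the $N$-orbits embeds in $\AGL_e(p)^m$. If its order is coprime to $r$, then a derangement of order $r$ on the orbits lifts to an element of order $r$, which is a derangement.
\end{proof}

A transitive subgroup of an $r$-elusive group is $r$-elusive. We may therefore work with \emph{minimally transitive} groups, those with no proper transitive subgroup.

\begin{lemma}\label{LemMin}
Let $N$ be a minimal normal subgroup of a minimally transitive group $X$. Then the group induced on the set of $N$-orbits is minimally transitive. If the $N$-orbits have prime power length, then $N$ is abelian.
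\end{lemma}

\begin{proof}
The preimage of a transitive subgroup of the induced group is transitive, which gives the first claim. Suppose the orbits have $p$-power length, and let $Q$ be a Sylow $p$-subgroup of $N$. Then $Q$ is transitive on each $N$-orbit, and $X=N\mathbf N_X(Q)$. So $\mathbf N_X(Q)$ is transitive, whence $Q\trianglelefteq X$ and $Q=N$.
\end{proof}

Suppose that a transitive group has an elementary abelian normal subgroup $V$ with $m$ orbits of length $p$. Taking one coordinate for each orbit embeds $V$ in $\F_p^m$. The group acts on $V$ by monomial matrices, transitively on the coordinates. The derangements in $V$ are the vectors with no zero coordinate, which we call \emph{full}.

\begin{lemma}\label{LemFull}
Let $(p,m)$ be $(3,5)$, $(5,9)$ or $(7,9)$. Let $V$ be a nonzero subspace of $\F_p^m$ invariant under a group $Q$ of monomial matrices that is transitive on the coordinates. Then $V$ contains a full vector.
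\end{lemma}

\begin{proof}
Let $\ell$ be the prime dividing $m$. We may replace $Q$ by a transitive subgroup and $V$ by an irreducible submodule. So assume that $Q$ is an $\ell$-group and $V$ is irreducible. By transitivity, no coordinate vanishes identically on $V$.

Suppose first that $p\neq7$. Then $\ell\nmid p-1$, so after rescaling the coordinates $Q$ consists of permutation matrices. A central element of order $\ell$ and an element permuting its cycles transitively generate a transitive abelian subgroup. So we may assume that $Q$ is abelian. If a subgroup of order $\ell$ acts trivially on $V$, then all vectors in $V$ are constant on its $m/\ell$ orbits. We are then done, since $V$ is not a union of $m/\ell<p$ hyperplanes. Otherwise $Q$ is cyclic of order $m$ and faithful on $V$. Then $\dim V$ is the order of $p$ modulo $m$, namely $m-m/\ell$. Hence $V$ consists of all vectors that sum to zero on each orbit of the subgroup of order $\ell$. So $V$ contains $(1,1,1,1,2)$ if $p=3$, and three copies of $(1,1,3)$ side by side if $p=5$.

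Now let $p=7$. As $\F_7$ contains the cube roots of unity, $\dim V$ is a power of $3$. The cases $\dim V=1$ and $\dim V=9$ are clear, so let $\dim V=3$. Choose coordinates $x_0,x_1,x_2$ on $V$ in which $Q$ acts as a subgroup of the monomial Sylow $3$-subgroup $\C_3\wr\C_3$ of $\mathrm{GL}_3(7)$. Up to scalars, the nine original coordinates are images of a single nonzero linear form $\phi$ under this group. We need a vector at which none of these images vanishes.

If $\phi$ involves all three variables, take $(1,0,0)$. If it involves only one, take $(1,1,1)$. Otherwise $\phi=ax_i+bx_{i+1}$ with $a^3,b^3\in\{\pm1\}$, where indices are read modulo $3$. A zero of an image of $\phi$ satisfies $a^3x_k^3+b^3x_{k+1}^3=0$ for some $k$. So take $(1,1,1)$ if $a^3=b^3$, and $(0,1,-1)$ if $a^3=-b^3$.
\end{proof}

\begin{lemma}\label{LemSmall}
If $(n,r)$ is $(15,3)$, $(45,5)$ or $(63,7)$, then no transitive group of degree $n$ is $r$-elusive.
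\end{lemma}

\begin{proof}
Suppose that $X$ is a minimally transitive counterexample. Let $N$ be a minimal normal subgroup, with orbits of length $d$.

Assume that $N$ is abelian. Lemma~\ref{LemFull} excludes $d=r$. So either $n=15$ and $d=5$, or $n\in\{45,63\}$ and $d\in\{3,9\}$. By Lemma~\ref{LemBasic}(b), there is an $r$-elusive group of degree $n/d\in\{r,3r\}$, where $3r$ occurs only for $r\geq5$. This contradicts Lemma~\ref{LemBasic}(a).

Hence $N=T^k$ with $T$ nonabelian simple. By Lemma~\ref{LemMin}, $d\in\{15,21,45,63\}$, and in particular $r$ divides $d$. A point stabilizer $N_\alpha$ has odd index, so it meets each simple factor nontrivially. Therefore $N_\alpha$ contains each factor onto which it projects surjectively. The product of the indices of its projections divides $d$. If two projections were proper, then $T$ would have a subgroup of index $9$ and one of index $5$ or $7$, contrary to~\eqref{EqList}. So we may write $N_\alpha=H\times T^{k-1}$ with $|T:H|=d$.

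If $n=15$, then $N$ is transitive, so $N=T$. For $T=\A_5$ and $T=\A_{15}$ there is clearly a derangement of order $3$. If $T$ is $\A_6$, $\A_7$ or $\A_8$, then $T$ has two classes of subgroups of order $3$, while the Sylow $3$-subgroups of $H$ have order $3$. Again there is a derangement of order $3$.

Let $n\in\{45,63\}$. It suffices to find $x\in T$ of order $r$ with no $\Aut(T)$-conjugate in $H$, since $(x,\dots,x)$ is then a derangement. If $r^2\nmid|T|$, then $r\nmid|H|$ and any element of order $r$ will do. Otherwise~\eqref{EqList} leaves two possibilities. The first is $T=\A_c$ with $c\in\{10,15,21,45,63\}$, where $r$ divides $c$ and $H$ fixes a point or a $2$-subset. Here take a product of $c/r$ disjoint $r$-cycles. The second is $T=\PSL_6(2)$, where $H$ fixes a $1$-space or a hyperplane. Here take an element of order $7$ in a Singer cycle, which has no eigenvalue $1$.
\end{proof}

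Three configurations need separate arguments.

\begin{lemma}\label{Lem50}
Let $(\ell,p)$ be $(2,5)$ or $(3,7)$. A minimally transitive elusive group of degree $\ell p^2$ has no abelian minimal normal subgroup with orbits of length $p$.
\end{lemma}

\begin{proof}
Suppose that $X$ is such a group and $N$ is such a subgroup. Let $K$ be the kernel of the action on the $N$-orbits. Then $G=X/K$ is minimally transitive of degree $\ell p$. As $K\leq\AGL_1(p)^{\ell p}$, it has an elementary abelian normal Sylow $p$-subgroup $C$.

By Lemma~\ref{LemBasic}(a), $G$ has a derangement of order $p$. It would lift to an element of order $p$ in any complement to $C$ in $X$. So $C$ has no complement. We deduce that
\begin{equation}\label{EqCentre}
C\cap\mathbf Z(M)\neq1\quad\text{whenever }C\leq M\trianglelefteq X\text{ and }p\nmid|M:C|.
\end{equation}
Indeed, write $M=C{:}D$. The Frattini argument gives $X=C\mathbf N_X(D)$, and $C\cap\mathbf N_X(D)=C\cap\mathbf Z(M)$. Applying~\eqref{EqCentre} with $M=K$ shows that $K$ induces just $\C_p$ on some $N$-orbit, and hence on each. Thus $K=C$.

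Let $M/C$ be a minimal normal subgroup of $G$. Its orbits have length $p$, $\ell$ or $\ell p$, and in the first two cases it is abelian by Lemma~\ref{LemMin}.

If the length is $p$, then $M$ is a $p$-group with $\ell$ orbits. Let $Z$ be the group of elements of order dividing $p$ in $\mathbf Z(M)$. Then $Z$ is the union of its point stabilizers. These are proper subgroups, and there are at most $\ell<p$ of them, which is impossible.

If the length is $\ell$, then $M/C$ is an $\ell$-group and $M$ has $p$ orbits. A Sylow $p$-subgroup $Q$ of $X$ permutes them transitively, so $X=MQ$. By~\eqref{EqCentre}, $Q$ centralizes a nontrivial element of $C\cap\mathbf Z(M)$. This element is central in $X$, so it is a derangement of order $p$, a contradiction.

Hence $M/C$ is transitive, so it equals $G$, and $G$ is nonabelian simple. In degree $10$, the groups $\A_6$ and $\A_{10}$ have a transitive subgroup $\A_5$. In degree $21$, the groups $\PSL_3(2)$, $\A_7$ and $\A_{21}$ have a regular subgroup. So~\eqref{EqList} leaves $G=\A_5$ with $p=5$, and $G=\PSL_3(4)$ with $p=7$.

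Let $G=\A_5$. Its irreducible modules over $\F_5$ are the trivial module, the natural module for $\Omega_3(5)$, and the Steinberg module, which is projective. Let $W$ be a minimal submodule of $C$. It is not central in $X$, so it is not trivial. Suppose that $\dim W=3$. Each point stabilizer in $W$ is a hyperplane invariant under a subgroup of index $10$ in $G$, and so under an element of order $3$. The only hyperplane invariant under such an element is anisotropic. So a nonzero singular vector of $W$ is a derangement, a contradiction. Hence the socle of $C$ is a sum of Steinberg modules. Being injective, it equals $C$. Then $\Coh^2(G,C)=0$, so $C$ has a complement, a contradiction.

Let $G=\PSL_3(4)$. It is $2$-transitive on the $21$ coordinates of $C$, and the stabilizer $G_0=\C_2^4{:}\A_5$ of a coordinate is perfect. So after rescaling, $G$ acts on $C\leq\F_7^{21}$ by permutation matrices. Take a vector in $C$ that is nonzero at the coordinate fixed by $G_0$. Since $7\nmid|G_0|$, we may average it over $G_0$ to obtain $(a,b,\dots,b)\in C$ with $a\neq0$. If $b\neq0$, this vector is full. If $b=0$, then $C=\F_7^{21}$. In both cases $C$ contains a derangement, a contradiction.
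\end{proof}

\begin{lemma}\label{Lem189}
A minimally transitive elusive group of degree $189$ has no abelian minimal normal subgroup with orbits of length $7$.
\end{lemma}

\begin{proof}
Suppose that $X$ is such a group and $N\leq\F_7^{27}$ is such a subgroup. A Sylow $3$-subgroup $Q$ is transitive on the $27$ coordinates, so $X=NQ$ and $Q$ is irreducible on $N$. As $\mathbf Z(X)=1$, the group $Q$ is faithful on $N$. Hence $\mathbf Z(Q)$ is cyclic. Every element of order $3$ in $Q$ fixes a point, and so fixes a coordinate.

If $Q$ is cyclic, then its subgroup of order $3$ fixes all coordinates, so $|Q|\geq81$. Then $\dim N$ is the order of $7$ modulo $|Q|$, namely $|Q|/3\geq27$. So $N=\F_7^{27}$ contains a full vector, a contradiction.

Hence $Q$ has a normal subgroup $E\cong\C_3^2$ by~\cite[III.7.5]{Huppert}. The subgroup $E\cap\mathbf Z(Q)$ has order $3$ and fixes every coordinate. Another element of $E$ fixes some coordinate. So $E$ fixes some coordinate, and being normal it fixes them all. Thus $E$ acts diagonally on $\F_7^{27}$.

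Partition the coordinates according to the character by which $E$ acts on them. There is more than one part, because $E$ is noncyclic and faithful. The parts are permuted transitively by $Q/\mathbf C_Q(E)\cong\C_3$. So there are three parts of size $9$, and $\mathbf C_Q(E)$ is transitive on each. Now $N$ is the direct sum of its $E$-eigenspaces. There is one for each part, it is supported on that part, and it is nonzero. By Lemma~\ref{LemFull}, each eigenspace contains a vector that is nonzero throughout its part. The sum of these three vectors is full, a contradiction.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{ThmLeast}}]
We have $54\in\E$ by Theorem~\ref{ThmSoluble}, and $225\in\E$ by~\eqref{EqCLMOX} or Theorem~\ref{ThmPSL}.

Suppose that $X$ is a minimally transitive elusive group of degree $n$, where $n<225$ is odd or $n<54$ is twice odd. By~\cite[Proposition~6.1]{HR}, $n\geq48$. By Lemma~\ref{LemBasic}(a), $n$ is not a prime power and exceeds the square of its largest prime divisor. By Lemma~\ref{LemSmall}, $n\neq63$. This leaves
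\[
n\in\{50,\ 75,\ 105,\ 135,\ 147,\ 165,\ 175,\ 189,\ 195\}.
\]

Let $N$ be a minimal normal subgroup of $X$. Suppose that $N=T^k$ with $T$ nonabelian simple. If $N_\alpha$ projected onto every factor, then $|N:N_\alpha|$ would be a nontrivial power of $|T|$, and so divisible by $4$. Hence some projection $H$ of $N_\alpha$ is a proper subgroup of $T$, and $|T:H|$ divides $n$. For each $x\in T$ of prime order, $(x,\dots,x)$ is conjugate in $X$ into $N_\alpha$. So $H$ meets the $\Aut(T)$-class of $x$. By Theorem~\ref{ThmBG}, $n$ is divisible by $4$ or $6$, which is false.

Thus $N$ is elementary abelian, with $m$ orbits of length $d=p^e$, and $m>d$ by Lemma~\ref{LemBasic}(b). Lemmas~\ref{Lem50} and~\ref{Lem189} exclude $(d,m)=(5,10)$, $(7,21)$ and $(7,27)$. The table lists all other possibilities, each with a prime $r$ not dividing $|\AGL_e(p)|$.
\[
\begin{array}{r|lll}
n&(d,m;r)\\\hline
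50&(2,25;5)\\
75&(3,25;5)&(5,15;3)\\
105&(3,35;7)&(5,21;7)&(7,15;5)\\
135&(3,45;5)&(5,27;3)&(9,15;5)\\
147&(3,49;7)\\
165&(3,55;11)&(5,33;11)&(11,15;3)\\
175&(5,35;7)&(7,25;5)\\
189&(3,63;7)&(9,21;7)\\
195&(3,65;13)&(5,39;13)&(13,15;5)
\end{array}
\]
In each case Lemma~\ref{LemBasic}(b) yields an $r$-elusive group of degree $m$. This contradicts Lemma~\ref{LemSmall} when $(m,r)$ is $(15,3)$, $(45,5)$ or $(63,7)$, and it contradicts Lemma~\ref{LemBasic}(a) in all other cases.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Corollary~\ref{CorRange}}]
For $j\geq3$ apply Theorem~\ref{ThmSoluble}. For $j=2$ and $p\geq7$ apply~\eqref{EqCLMOX} or Theorem~\ref{ThmPSL}. Lemma~\ref{LemBasic}(a) excludes $j=0$ and $j=1$. The remaining case is the degree $18$, which Theorem~\ref{ThmLeast} excludes.
\end{proof}

\section{Concluding remarks}\label{SecRmk}

Corollary~\ref{CorRange} determines the exponent of $p$ when the rest of the degree is $(p+1)/2$. We have not been able to decide whether this cofactor is the smallest possible.

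\begin{problem}
Let $p$ be a prime and let $p^jm\in\E$, where $j\geq1$ and $p\nmid m$. Must $m\geq(p+1)/2$?
\end{problem}

The answer is yes for $j=1$, by Lemma~\ref{LemBasic}(a). Theorem~\ref{ThmSoluble} shows that the bound would be attained for every Mersenne prime.

The exponents $3$, $4$ and $7$ are missing from Theorem~\ref{ThmPSL} only because they are not of the form $a+2b-2$ with $a/2\leq b<a$. When $q$ is a Mersenne prime, the corresponding degrees are supplied by the soluble groups of Theorem~\ref{ThmSoluble}. We leave the general case open.

\begin{problem}
With $q$ and $t$ as in Theorem~\ref{ThmPSL}, does $tq^j(q+1)/2$ lie in $\E$ for $j\in\{3,4,7\}$? In particular, is there an elusive group of degree $3^2\cdot5^3$?
\end{problem}

\end{document}
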